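\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title{Monte-Carlo rejection and the exact scaling of the energy landscape of hard-core fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scaling of the landscape boundary of $N$ hard disks or spheres is derived rigorously at every density below close packing, with no assumption on the phase. The fraction of states within a step $\delta$ of the boundary is asymptotically $1-e^{-x}$, where $x=d(Z-1)N\delta$, $d$ is the dimension and $Z$ the compressibility factor. The scaling exponent is therefore $x/(e^{x}-1)$, and its decay to zero is a saturation that does not require freezing. The same calculation gives the rejection ratio of collective moves and controls the discretization on a grid. Finally, random sections of the landscape are shown to converge to a Poisson polytope whose size is fixed by the pressure.
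\end{abstract}

\maketitle

\section{Introduction}

A fluid of hard disks or spheres freezes under compression, although its particles do not attract each other \cite{Alder}. This purely geometric effect has been hard to understand, and in two dimensions the sequence of phases was identified numerically only after half a century \cite{Bernard}. A natural language for such problems is the energy landscape \cite{Goldstein,Debenedetti}, in which the whole system is one point moving on the potential energy surface. For hard cores that surface is flat and enclosed by infinitely high walls, so everything depends on the shape of a single region of configuration space.

Naumis proposed to probe these walls with the rejected moves of a Monte-Carlo simulation \cite{Naumis}. He placed the centres on a grid of spacing $\delta$ and estimated the fraction of states that lie one step away from the forbidden region. For $N=100$ disks he fitted this fraction to a power $\delta^{D_f}$ and found a crossover between two exponents. He also observed that $D_f$ falls to zero near the freezing density, and took this as evidence that the topology of the landscape drives the transition.

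Several exact results bear on this proposal. For fixed $N$ and an infinitesimal step, the surface-to-volume ratio of the landscape gives the pressure of the finite system. This relation underlies the cavity and trial-compression estimators \cite{Speedy,Eppenga,Li} and the formula for the mean free path \cite{Chernov}. In the isobaric ensemble the volume at fixed scaled coordinates has an explicit distribution \cite{Wood}, from which an exponential law for the smallest gap can be read off, but that argument is tied to a fluctuating volume and a uniform compression. For collective moves, an exponential acceptance law with optimal acceptance $e^{-2}$ was proved for discontinuous densities with independent coordinates \cite{Neal}. Poisson limits for rare events in interacting systems have been obtained by coupling different boundary conditions, which needs a weakly correlated phase \cite{Last,Hirsch}. The effect of a grid can be bounded by rounding the centres \cite{Friedrich}, but the resulting error is of first order in $\delta$, like the quantity to be measured.

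These results leave the questions of Ref.~\cite{Naumis} open where they matter most, at high density and for finite steps. What is the scaling function of the boundary? Where is the crossover, and is it related to freezing? What does the landscape look like around a typical state? We answer them from one formula. If the cores are surrounded by a thin layer, possibly random, of width $\epsilon$ and mean thickness $\tau$ in every direction, then the probability that no layer is violated is
\begin{equation}
\exp\left\{-d(Z-1)N\tau\left[1+O(\epsilon+N^{-1/2d})\right]\right\}.
\label{intro}
\end{equation}
Here lengths are in units of the diameter and $Z$ is the compressibility factor of the infinite system. The formula holds at every density below close packing, including any coexistence region. Its proof uses no cluster expansion and no decay of correlations.

The article is arranged as follows. Section II contains the proof of Eq.~(\ref{intro}). Section III applies it to the boundary of the landscape, to the grid of Ref.~\cite{Naumis}, to rejection ratios and to random sections. Section IV gives the conclusions.

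\section{Monte-Carlo rejection and thin layers at the landscape boundary}

Consider $N$ spheres of unit diameter in a periodic cube of side $L$, in dimension $d\ge2$. We write $V=L^d$ and $\rho=N/V$, and set $k_BT=1$. Let $\Omega_n(a)$ be the set of configurations of $n$ labelled centres whose mutual distances all exceed $a$, and let $Q_n(a)$ be its volume. The landscape is $\Omega=\Omega_N(1)$, with the uniform probability distribution.

The density ranges over an arbitrary compact interval $I\subset(0,\rho_{cp})$, where $\rho_{cp}$ is the close-packing density. The positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only on $d$ and $I$. Throughout, $L$ is larger than such a constant, while $\epsilon$, $\delta$ and $|a-1|$ are smaller than one. Since $I$ can be enlarged, estimates for $N$ spheres also hold for $N\pm k$ spheres with $k$ bounded.

The derivation has four steps. We bound the finite-size correction to the entropy, and deduce that there is always room to insert a sphere. We then show that a layer acts only through its thickness, and finally we evaluate the uniform layer.

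For the first step, let $n!\,Y_n(\ell)$ be the volume of the packings of $n$ unit spheres with centres in a non-periodic cube of side $\ell$. We use the existence of the thermodynamic limit \cite{Ruelle}: if $\ell\to\infty$ and $n/\ell^d\to\rho\in(0,\rho_{cp})$, then $\ell^{-d}\ln Y_n(\ell)\to s(\rho)$, where $s$ is finite and concave, hence locally Lipschitz. Stacking cubes separated by corridors of unit width gives
\[
\ln Y_n(\ell)\le(\ell+1)^d\,s\big(n/(\ell+1)^d\big).
\]

For a lower bound, take $2n$ centres in a box of sides $2b_1-3,b_2,\dots,b_d$. Close the first direction into a circle of length $2b_1-2$, which creates no overlap. As $t$ goes from $0$ to $b_1-1$, the half circle $[t,t+b_1-1)$ turns into its complement. For almost every configuration its number of centres changes by unit steps, so it equals $n$ for some $t$. The two groups of $n$ centres then lie in two arcs of length $b_1$ determined by $\lfloor t\rfloor$, which takes at most $b_1$ values. Dropping the interaction between the groups, we get
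\[
Y_{2n}(2b_1-3,b_2,\dots,b_d)\le b_1\,Y_n(b_1,\dots,b_d)^2 .
\]
Applied along each axis, this gives $\ln Y_n(\ell)\ge2^{-d}\ln Y_{2^dn}(2\ell-3)-\ln\ell$. Iteration through the sides $3+2^k(\ell-3)$ yields
\[
\ln Y_n(\ell)\ge(\ell-3)^d\,s\big(n/(\ell-3)^d\big)-C\ln\ell .
\]
In the periodic cube, $Y_n(L-1)\le Q_n(1)/n!\le Y_n(L)$. After rescaling the diameter, we obtain
\begin{equation}
\ln\frac{Q_N(a)}{N!}=V s(\rho,a)+O(L^{d-1}),\qquad
s(\rho,a)=a^{-d}s(\rho a^d)+\rho d\ln a .
\label{entropy}
\end{equation}

The second step concerns a wider class of systems. Give each sphere an independent mark $\omega$ with a fixed probability distribution; later it will be the proposed move. Write $q=(\br,\omega)$, and let $dq$ denote integration over $\br$ and averaging over $\omega$. Let $f(q,q')\in[0,1]$ be a symmetric measurable weight that vanishes for $|\br-\br'|\le1-\theta$ and equals one for $|\br-\br'|>1+\theta$, with $\theta$ small. Define
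\[
Q_n[f]=\int\prod_{i<j}f(q_i,q_j)\,dq_1\cdots dq_n,\qquad
\psi_X(q)=\prod_{q_i\in X}f(q,q_i).
\]
We follow Ginibre's argument for the compressibility \cite{Ginibre}. The weight for inserting one sphere into a configuration $X$ is $u=\int\psi_X\,dq$. The weight for inserting two is at least $u^2-vu$, where $v$ is the volume of a ball of radius $2$. The mean of $u$ in the system of $n$ spheres is $\lambda_n=Q_{n+1}[f]/Q_n[f]$, and the mean of $u^2$ is at least $\lambda_n^2$. Hence $\lambda_{n+1}\ge\lambda_n-v$.

Take $m=\lceil\theta V\rceil$. Then $\lambda_{N-1}+mv$ is at least the geometric mean of $\lambda_{N-m},\dots,\lambda_{N-1}$, so
\[
\lambda_{N-1}+mv\ge\left(\frac{Q_N(1+\theta)}{Q_{N-m}(1-\theta)}\right)^{1/m}
\ge(N-m)\,e^{-C-C/(\theta L)} .
\]
The last inequality follows from Eq.~(\ref{entropy}) and the Lipschitz continuity of $s(\rho,a)$, and its constant does not depend on $\theta$. For $L\ge1/\theta$ the right side is at least $c_1V$, with $c_1$ independent of $\theta$. We now fix $\theta$ so small that $mv\le c_1V/2$. For all weights in the class, it follows that
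\begin{equation}
Q_N[f]\ge cV\,Q_{N-1}[f].
\label{insert}
\end{equation}

For the third step, call such a weight a \emph{layer of width} $\epsilon$ if it depends on the positions only through $\br'-\br$, vanishes for $|\br'-\br|\le1$, and equals one for $|\br'-\br|>1+\epsilon$. Its \emph{thickness} in the direction of a unit vector $\be$ is
\begin{equation}
\tau(\be)=\mathbb{E}\int_1^{1+\epsilon}\left[1-f(r\be;\omega,\omega')\right]dr ,
\label{thick}
\end{equation}
where $\mathbb{E}$ averages over the two marks. The ratio $\Pi[f]=Q_N[f]/Q_N(1)$ is the mean of $\prod_{i<j}f(q_i,q_j)$ over the landscape and the marks. When $f$ tests a trial move for overlaps, $\Pi[f]$ is the acceptance ratio.

Let $f_0$ and $f_1$ be layers of width $\epsilon$ with thicknesses $\tau_0$ and $\tau_1$. Put $f_t=(1-t)f_0+tf_1$ and $\bar\tau=\sup(\tau_0+\tau_1)$. Differentiation gives
\[
\frac{d}{dt}\ln Q_N[f_t]=\Gamma_t\left\langle\iint\psi_X(q)\psi_X(q')\,(f_1-f_0)(q,q')\,dq\,dq'\right\rangle_t,
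\qquad
\Gamma_t=\binom N2\frac{Q_{N-2}[f_t]}{Q_N[f_t]} .
\]
The average is over configurations $X$ of $N-2$ spheres with weight $f_t$, and $\Gamma_t\le C$ by Eq.~(\ref{insert}).

Let $\chi_X(\br)$ equal one if $\br$ is farther than $1$ from all centres of $X$, and zero otherwise. Let $\Sigma$ be the set of points whose distance to some centre lies in $[1-\epsilon,1+2\epsilon]$; its volume is at most $CN\epsilon$. In the double integral write $\br'=\br+r\be$, with $1\le r\le1+\epsilon$. Whatever the marks,
\[
\psi_X(q)\psi_X(q')=\chi_X(\br)\chi_X(\br+\be)
\]
unless $\br$ or $\br+\be$ lies in $\Sigma$. The Jacobian is $1+O(\epsilon)$, and $\mathbb{E}\int|f_1-f_0|\,dr\le\bar\tau$. Therefore
\begin{equation}
\frac{d}{dt}\ln Q_N[f_t]=-\Gamma_t\left\langle\int d\be\,(\tau_1-\tau_0)(\be)\int d\br\,\chi_X(\br)\chi_X(\br+\be)\right\rangle_t+O(N\epsilon\bar\tau).
\label{response}
\end{equation}
The main term is not known, but its sign is. If $\tau_1\ge\tau_0$ in every direction, then
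\begin{equation}
\ln Q_N[f_1]\le\ln Q_N[f_0]+CN\epsilon\bar\tau .
\label{compare}
\end{equation}

The last step is to find the derivative of $h(a)=\ln Q_N(a)$. The usual convexity argument is not available, because finite systems can have loops in their isotherms \cite{Li}. We bound $h''$ from one side instead. With $\chi_X$ now defined for diameter $a$, let
\[
U(X)=\int d\br\,\chi_X(\br),\qquad
W(X)=a^{d-1}\int d\be\int d\br\,\chi_X(\br)\chi_X(\br+a\be).
\]
These measure the room for one sphere and for a touching pair, and both are at most $CV$. The shell estimate just used shows that $W$ is continuous in $X$, and that it changes by at most $CV|a-a'|$ when $a$ is replaced by $a'$.

Raising $a$ by $\eta$ removes from $\Omega_n(a)$ the configurations having a pair at a distance in $(a,a+\eta]$. At fixed $n$ and $L$, those having two such pairs occupy a volume of order $\eta^2$. The derivative of an integral over $\Omega_n(a)$ is therefore a sum over single contacts, and
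\[
Q_N'=-\binom N2J,\qquad J=\int_{\Omega_{N-2}(a)}W\,dX,\qquad
J'\le-\binom{N-2}2K+CVQ_{N-2}.
\]
Here $K$ is the corresponding measure of the configurations of $N$ spheres in which both pairs $(1,2)$ and $(3,4)$ touch. The function $J$ is Lipschitz, and the inequality holds for almost every $a$.

Now remove four spheres. Inserting a sphere lowers $U$ and $W$ by at most $C$, so with all integrals taken over $\Omega_{N-4}(a)$,
\[
K\ge\int(W^2-CV),\qquad J\le\int WU^2,\qquad Q_N\ge\int(U^4-CV^3).
\]
The Cauchy--Schwarz inequality gives
\[
J^2\le(K+CVQ_{N-4})(Q_N+CV^3Q_{N-4}).
\]
By Eq.~(\ref{insert}), $Q_{N-k}\le CV^{-k}Q_N$ for $k\le4$. Thus $y=J/Q_N$ satisfies $y\le C/V$, and $K/Q_N\le C/V^2$. The previous inequality becomes $y^2\le K/Q_N+C/V^3$, and so
\[
y'=\frac{J'}{Q_N}+\binom N2y^2\le(2N-3)\,y^2+\frac CV\le\frac CV .
\]
Since $h'=-\binom N2y$, we have shown that
\begin{equation}
h''(a)\ge-CV .
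\label{semiconvex}
\end{equation}

Let $P-\mu\rho'$ be any tangent line to the concave function $s(\rho')$ at $\rho$. Then $P$ is the pressure and $\mu$ the chemical potential. Put $Z=P/\rho$ and
\begin{equation}
\kappa=d(Z-1).
\end{equation}
Bounding $s$ by its tangent gives
\[
s(\rho,a)\le a^{-d}P-\mu\rho+\rho d\ln a=s(\rho)-\rho\kappa(a-1)+O\big((a-1)^2\big).
\]
By Eqs.~(\ref{entropy}) and (\ref{semiconvex}), the remainder $R(a)=h(a)-h(1)+N\kappa(a-1)$ therefore obeys
\[
R(a)\le CV\left[(a-1)^2+L^{-1}\right],\qquad R(a+b)\ge R(a)+bR'(a)-CVb^2 .
\]
Taking $a=1$ and $b=\pm L^{-1/2}$ gives $|R'(1)|\le CVL^{-1/2}$. The second inequality then gives $R(a)\ge-CV[(a-1)^2+L^{-1}]$. Using it once more with $b=\pm(|a-1|+L^{-1/2})$, we find
\begin{equation}
-h'(a)=N\left[\kappa+O\big(|a-1|+L^{-1/2}\big)\right].
\label{slope}
\end{equation}
Letting $L\to\infty$ at $a=1$ shows that the tangent is unique. This recovers the known continuity of the pressure \cite{Ginibre,Dobrushin}.

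To express errors in relative form we also need $\kappa\ge c$. A fixed ball of radius $3$ holds at most $k_0$ centres, with $k_0$ depending only on $d$. Let $p_n$ be the probability that it holds none in the system of $n$ spheres. Sorting configurations by the number of centres in the ball gives
\[
Q_N\le\sum_{k\le k_0}(CN)^k\,p_{N-k}\,Q_{N-k}.
\]
By Eq.~(\ref{insert}), $p_{N-k}\ge c$ for some $k\le k_0$. An empty ball has room for a touching pair, so by translation invariance the mean of $W$ for $N-k$ spheres is at least $cV$. For $n=N-k+2$ we have $Q_n\le V^2Q_{n-2}$, and hence $-Q_n'(1)/Q_n(1)\ge cV$. Equation~(\ref{slope}) and the continuity of $P$ now give $\kappa\ge c$ as $L\to\infty$.

Finally, suppose that a layer has thickness between $\tau_-$ and $\tau_+$, where we may take $0\le\tau_-\le\tau_+\le\epsilon$. Hard cores of diameters $1+\tau_\pm$ are themselves layers of width $\epsilon$, with thicknesses $\tau_\pm$. We compare with them by Eq.~(\ref{compare}), and evaluate them by integrating Eq.~(\ref{slope}). This proves our main result.

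\begin{theorem}
Let $d\ge2$ and $\rho\in I$. For every layer $f$ of width $\epsilon$ with $\tau_-\le\tau(\be)\le\tau_+$ in all directions,
\begin{equation}
\kappa N\tau_--\Delta\;\le\;-\ln\Pi[f]\;\le\;\kappa N\tau_++\Delta,
\qquad \Delta=CN\tau_+\big(\epsilon+L^{-1/2}\big).
\label{main}
\end{equation}
If the thickness does not depend on the direction, $\Pi[f]$ is given by Eq.~(\ref{intro}).
\end{theorem}

Hard rods on a ring provide a simple check of the formula. There $Q_N(a)=L(L-Na)^{N-1}$ and $Z=1/(1-\rho)$, so $\kappa=\rho/(1-\rho)$. A uniform layer of thickness $\tau$ gives exactly $\Pi=(1-\kappa\tau)^{N-1}$. Hence $-\ln\Pi=\kappa N\tau[1+O(\tau+1/N)]$, in agreement with Eq.~(\ref{intro}).

\section{Scaling in the hard-core fluid}

We begin with the boundary in the continuum. Call a state a boundary state at scale $\delta$ if moving one sphere by at most $\delta$ can take it out of $\Omega$. Equivalently, its smallest gap is at most $\delta$. The fraction of such states is $B=1-e^{-H}$, where $H(\delta)=h(1)-h(1+\delta)$. The local scaling exponent is
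\[
D_f=\frac{d\ln B}{d\ln\delta}=\frac{\delta H'}{e^H-1}.
\]
Introduce the variable
\begin{equation}
x=\kappa N\delta=d(Z-1)N\delta .
\end{equation}
By Eq.~(\ref{slope}), both $H$ and $\delta H'$ equal $x[1+O(\delta+L^{-1/2})]$. Replacing them by $x$ changes $B$ and $D_f$ by at most $C(\delta+L^{-1/2})(1+x)^2e^{-x/2}$. Since $\delta=x/(\kappa N)$, this is at most $CL^{-1/2}$. Uniformly in $\delta$ and $\rho$, we conclude that
\begin{equation}
B=1-e^{-x}+O(N^{-1/2d}),\qquad D_f=\frac{x}{e^x-1}+O(N^{-1/2d}).
\label{law}
\end{equation}

All densities thus collapse on one curve. For $x\ll1$ the exponent is one, as for a smooth surface. For $x\gg1$ it is zero, because nearly every state is a boundary state. The crossover lies at $\delta=1/[d(Z-1)N]$, whatever the phase.

The quantity studied in Ref.~\cite{Naumis} is defined on a grid, and needs a further argument. Let $L/\delta$ be an integer and restrict the centres to $\delta\mathbb{Z}^d$. Let $B_g$ be the fraction of allowed states for which at least one of the $2dN$ moves $\pm\delta$ along an axis is rejected. This is the parameter $M_B\langle p_B\rangle$ of that work when the allowed states have equal weights.

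Let $S_0$ be the closed unit ball, and let $S_1$ be the union of $S_0$ and its $2d$ translates by those moves. For $S=S_0$ or $S_1$, let $Q_N[S]$ be the volume of the configurations with no pair separation in $S$. Let $Q_N^g[S]$ be $\delta^{dN}$ times the number of such configurations on the grid. Then $1-B_g=Q_N^g[S_1]/Q_N^g[S_0]$.

We interpolate between the continuum and the grid. Let $\nu_0$ be Lebesgue measure, let $\nu_1$ put mass $\delta^d$ on each grid point, and let $Q_{n,t}$ be the partition function with each centre integrated against $(1-t)\nu_0+t\nu_1$. This amounts to a mark that sends a sphere to the nearest grid point with probability $t$, so Eq.~(\ref{insert}) applies. With $E_X=\bigcup_i(\br_i+S)$ the region excluded by $N-1$ spheres, we get
\begin{equation}
\left|\frac{d}{dt}\ln Q_{N,t}\right|\le N\frac{Q_{N-1,t}}{Q_{N,t}}\sup_X\big|(\nu_1-\nu_0)(E_X)\big|\le C\sup_X\big|(\nu_1-\nu_0)(E_X)\big| .
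\label{hybrid}
\end{equation}
What remains is a lattice-point problem for a union of at most $CN$ unit balls. Because of the hard core, each ball lies within unit distance of at most $C$ others. We treat it by the classical smoothing method for the Gauss circle problem \cite{Hlawka}.

First let $E$ be a planar union of $m$ disks of radii at most one, with the same bound on the number of neighbours. Let $E_\pm$ be obtained by changing all radii by $\pm\gamma$, omitting disks that disappear. Their areas differ from $|E|$ by $O(m\gamma)$, and their boundaries consist of $O(m)$ circular arcs. The divergence theorem turns the Fourier transform of $E_\pm$ into integrals over these arcs. Van der Corput's lemma \cite{Stein} bounds each of them by $C|\bk|^{-3/2}$, where $\bk\ne0$ is the wave vector.

Convolve the indicators of $E_\pm$ with a smooth bump of unit mass and radius $\gamma$. The two results bound the indicator of $E$ from above and below. Poisson summation then gives, for any translate of the grid,
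\[
\big|(\nu_1-\nu_0)(E)\big|\le Cm\gamma+Cm\sum_{\mathbf{j}\in\mathbb{Z}^2\setminus\{0\}}\frac{(\delta/|\mathbf{j}|)^{3/2}}{(1+\gamma|\mathbf{j}|/\delta)^2}\le Cm\big(\gamma+\delta^2\gamma^{-1/2}\big).
\]
The choice $\gamma=\delta^{4/3}$ makes this $O(m\delta^{4/3})$. Averaging over translates along one axis gives the same bound for a measure that is discrete along the other axis only.

For $d>2$ we discretize one coordinate at a time. At each stage we pair that coordinate with any other, and apply the planar bound in the slices that they span. On integrating over the remaining coordinates, each ball contributes $O(\delta^{4/3})$. Equation~(\ref{hybrid}) therefore gives, in all dimensions $d\ge2$,
\begin{equation}
\ln Q_N^g[S]=\ln Q_N[S]+O(N\delta^{4/3}).
\label{grid}
\end{equation}
This error is small compared with $x$, as required.

To find thicknesses we use an elementary fact. For $r>1$ and $|\mathbf{b}|\le\epsilon$, the condition $|r\be+\mathbf{b}|\le1$ is equivalent to
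\begin{equation}
r\le-\be\cdot\mathbf{b}+\sqrt{1-|\mathbf{b}|^2+(\be\cdot\mathbf{b})^2}=1-\be\cdot\mathbf{b}+O(\epsilon^2).
\label{radial}
\end{equation}
Thus $S_1$ defines a layer of width $\delta$ and thickness $\delta|\be|_\infty+O(\delta^2)$, where $|\be|_\infty=\max_j|e_j|$ lies between $d^{-1/2}$ and $1$. Equations~(\ref{main}) and (\ref{grid}) give, in every phase,
\begin{equation}
\frac{x}{\sqrt d}\,(1-C\zeta)\le-\ln(1-B_g)\le x\,(1+C\zeta),\qquad \zeta=\delta^{1/3}+L^{-1/2}.
\label{gridbounds}
\end{equation}

The constant can be found exactly when there is only one translation-invariant Gibbs state at the activity $e^\mu$. This is known at least for $e^\mu<e/|S_0|$ \cite{Michelen}. We use Georgii's large-deviation and variational principles \cite{Georgii1,Georgii2}, which have the following consequence. If that state is unique, then in the periodic grand-canonical ensemble the spatial average of a bounded local observable differs from its mean in that state by more than $\eta$ with probability at most $e^{-c(\eta)V}$, for large $L$. The same is true for $N-2$ spheres, since by Eq.~(\ref{entropy}) that particle number has grand-canonical probability $e^{-o(V)}$.

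Let $m_d$ be the mean of $|\be|_\infty$ over directions. The unique state is rotation invariant, so the observable
\[
\int d\be\,\big(|\be|_\infty-m_d\big)\,\chi_X(0)\chi_X(\be)
\]
has mean zero. Apply Eq.~(\ref{response}) with $f_1$ given by $S_1$ and $f_0$ the hard core of diameter $1+m_d\delta$. By Eq.~(\ref{slope}), the law of the positions in $\langle\cdot\rangle_t$ has density at most $e^{CN\delta}$ with respect to equilibrium. As $\delta\to0$ this factor cannot compensate $e^{-c(\eta)V}$, so the right side of Eq.~(\ref{response}) is $o(N\delta)$. At such a density, when $N\to\infty$ and $\delta\to0$ in any manner,
\begin{equation}
-\ln(1-B_g)=m_d\,x\,[1+o(1)],\qquad m_2=\frac{2\sqrt2}{\pi}.
\label{gridexact}
\end{equation}

These results bear directly on the interpretation of Ref.~\cite{Naumis}. By Eq.~(\ref{gridbounds}), the slope of $\ln B_g$ against $\ln\delta$ between two fixed small scales tends to zero exponentially in $N$. This happens at every density, even in a dilute gas, so a vanishing exponent is not evidence of freezing. For $N=100$ disks at packing fraction $0.04$, the second virial coefficient gives $x\approx16\,\delta$. Near freezing, where $Z\approx10$ \cite{Bernard}, one has $x\approx1800\,\delta$. A fit over a fixed range of $\delta$ is thus carried into saturation as the pressure rises, which agrees with the reported trend. This comparison is only indicative, since we have not evaluated the constants. The density-independent crossover reported at $\delta\approx0.05$ has no counterpart in our formulas.

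We turn to the rejection ratio itself. Suppose that each sphere is selected independently with probability $\alpha$, and that each selected sphere is displaced by $\delta$ in an independent uniform direction $\boldsymbol\xi$. With the displacement as the mark, the overlap test is a layer of width $2\delta$. By Eq.~(\ref{radial}) its thickness is the same in all directions and equals
\[
\delta\left[2\alpha(1-\alpha)\beta_1+\alpha^2\beta_2\right]+O(\alpha\delta^2),\qquad
\beta_1=\mathbb{E}(\be\cdot\boldsymbol\xi)_+,\quad
\beta_2=\mathbb{E}\big(\be\cdot(\boldsymbol\xi-\boldsymbol\xi')\big)_+ ,
\]
where $(\cdot)_+$ is the positive part. For disks $(\beta_1,\beta_2)=(1/\pi,4/\pi^2)$, and for $d=3$ the values are $(1/4,1/3)$. Uniformly in $0<\alpha\le1$, the acceptance ratio $A$ therefore obeys
\begin{equation}
-\ln A=\left[2\alpha(1-\alpha)\beta_1+\alpha^2\beta_2\right]x\left[1+O(\delta+L^{-1/2})\right].
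\label{accept}
\end{equation}

At fixed $N$ we have $A=1-\alpha Np^R+O(\alpha^2)$, where $p^R$ is the rejection ratio for moving a single sphere. Letting $\alpha\to0$ gives
\begin{equation}
p^R=2\beta_1d\,(Z-1)\,\delta\left[1+O(\delta+L^{-1/2})\right].
\end{equation}
The leading term is the classical surface-to-volume relation, here with an error that is uniform in the size of the system. For $\alpha=1$ the mean squared jump is $N\delta^2A$. Among the steps covered by Eq.~(\ref{accept}), it is largest when $\beta_2x\to2$, so that $A\to e^{-2}$. The rule found in Ref.~\cite{Neal} for independent coordinates thus holds for hard spheres at all densities below close packing.

Finally, we describe the walls around a typical state, letting $N\to\infty$ at fixed $\rho$. Let $\varphi\ge0$ be continuous with compact support in $[0,\infty)$, and take the layer $f=\exp[-\varphi(N(r-1))]$ for $r>1$. Its thickness is $N^{-1}\int_0^\infty(1-e^{-\varphi})$, so
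\begin{equation}
\left\langle\exp\Big[-\sum_{i<j}\varphi\big(N(|\br_i-\br_j|-1)\big)\Big]\right\rangle\longrightarrow\exp\left[-\kappa\int_0^\infty\big(1-e^{-\varphi(u)}\big)\,du\right].
\label{gaps}
\end{equation}
This is the Laplace functional of a Poisson process. The gaps, multiplied by $N$, therefore converge to a Poisson process of intensity $\kappa$.

The orientations of the walls can be seen in a section. Fix $k\ge1$, and let $\Xi_1,\dots,\Xi_N$ be independent $d\times k$ matrices of standard Gaussian entries. For a uniformly distributed state in $\Omega$, define
\[
\mathcal{C}_N=\left\{\by\in\mathbb{R}^k:\ (\br_i+\Xi_i\by/N)_{i\le N}\in\Omega\right\}.
\]
This is the section of the landscape by a uniformly oriented $k$-plane through that state, magnified asymptotically by $\sqrt{N/d}$.

Let $T\subset\mathbb{R}^k$ be compact. The probability that $T\subset\mathcal{C}_N$ has the form $\Pi[f]$, with the matrices as marks. Conditioning all their Euclidean norms to be at most $\ln N$ changes this probability by $o(1)$ and preserves rotation invariance. It also gives a layer whose width is of order $(\ln N)/N$. Before conditioning, $\be^{\mathsf T}(\Xi_i-\Xi_j)$ has the law of $\sqrt2\,\bg$, where $\bg$ is a standard Gaussian vector in $\mathbb{R}^k$. Equation~(\ref{radial}) then gives the limit of $N\tau$, and Eq.~(\ref{main}) yields
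\begin{equation}
\Pr(T\subset\mathcal{C}_N)\longrightarrow\exp\left[-\sqrt2\,\kappa\;\mathbb{E}\max_{\by\in T\cup\{0\}}\bg\cdot\by\right].
\label{section}
\end{equation}

Now let $u_1,u_2,\dots$ be a Poisson process of intensity $\kappa$ on $(0,\infty)$, with independent standard Gaussian marks $\bg_j$, and put
\[
\mathcal{C}=\left\{\by:\ \sqrt2\,\bg_j\cdot\by<u_j\ \text{for all }j\right\}.
\]
This polytope is the cell containing the origin in a stationary isotropic Poisson hyperplane tessellation \cite{Schneider}. The right side of Eq.~(\ref{section}) is exactly $\Pr(T\subset\mathcal{C})$. Convergence of the probabilities of avoiding every compact set implies convergence in distribution of random closed sets, in the Fell topology \cite{Molchanov}. Hence \emph{the forbidden part of a random section converges in distribution to the complement of the Poisson polytope $\mathcal{C}$}, at every density below close packing.

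For $k=1$ the marks can be read as Maxwellian velocities of unit variance. Taking $T=[0,t]$ shows that $N$ times the time of the first collision is asymptotically exponential, with rate $\kappa/\sqrt\pi$.

\section{Conclusions}

We have determined how the boundary of the hard-core landscape scales in a large system, at every density below close packing. The boundary fraction follows the single curve $1-e^{-x}$, and the exponent introduced in Ref.~\cite{Naumis} is the logarithmic slope of that curve. Random sections through a typical state converge to Poisson polytopes, with no fractal structure. The phase enters only through the scale $d(Z-1)$. Rejections therefore do carry information about freezing, but it is in their amplitude, which gives the equation of state, and not in the exponent.

All the results are equilibrium averages, and they do not say how long a simulation takes to equilibrate. The constants are not uniform as close packing is approached, and we do not claim that the error exponents are optimal. On the cubic grid the amplitude is exact when the translation-invariant Gibbs state is unique, and otherwise it is fixed only within a factor $\sqrt d$. Since the grid singles out directions, a departure from Eq.~(\ref{gridexact}) might serve to detect orientational order; this remains to be studied.

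\end{document}
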